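# Sequential Search with Size-Dependent Noise: The Minimum Search Time up to an Additive Constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the search for a target among $1/\delta$ bins by yes/no queries whose error probability $p(x)$ grows with the size $x$ of the queried set. Chiu and Javidi gave a strategy with connected queries whose expected search time is optimal to first order. We determine the minimum expected search time up to an additive constant. For every non-decreasing $p:(0,1)\to(0,\frac12)$, every resolution and every error probability $\epsilon\in(0,1)$, it equals
$$(1-\epsilon)\left(\int_\delta^{1/2}\frac{dx}{x\,C(p(x))}+\frac{\log\max\{1/\epsilon,\log(1/\delta)\}}{C_1(p(\delta))}\right)+O(1).$$
Here $C$ and $C_1$ are the capacity and the maximal divergence of the binary symmetric channel, and the constant depends only on $p(1/2)$.

The lower bound holds for arbitrary query sets. The upper bound is attained by a new strategy, $winPM$, which queries intervals from a codebook of size at most $10/\delta$. Both bounds follow from a non-asymptotic theorem with an absolute constant, which also covers profiles under which large queries carry no information.

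## I. Introduction

An agent looks for a target by asking whether it lies in a chosen region, and the answers become less reliable as the region grows. This model arises in beam alignment, spectrum sensing and visual search [1]. Early in the search the agent must either use large, noisy queries or sweep the space with small ones. Later, small queries suffice. First-order theory sees only the least noisy channel. This paper computes the cost of passing through all the scales.

### A. Literature Review

For noise that does not depend on the query, the problem is variable-length coding with feedback over a binary symmetric channel (BSC). Posterior matching goes back to Horstein [2] and to Burnashev and Zigangirov [3]. Burnashev [4] found the optimal rate-reliability trade-off, and non-asymptotic bounds were given in [5]–[7]. The upper bound of Yang et al. [7] has a constant remainder and uses unrestricted sets. For threshold queries see [8], [9]. The sharpest converse we know is due to Yavas [10]. For discrete memoryless channels with finite $C_1$, it determines the expected time up to $o(\log\max\{1/\epsilon,\log(1/\delta)\})$.

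Size-dependent noise was formulated in [11], and Kaspi, Shayevitz and Javidi [12] found the optimal adaptive rate and reliability. Gaussian noise is treated in [13]. The closest work is that of Chiu and Javidi [1]. For their strategies $sortPM$ and $dyaPM$, and any fixed dyadic scale $x$, they give the bound
$$\mathbb E[\tau]\le\frac{\log(1/\delta)}{C(p(x))}+\frac{\log(1/\epsilon)}{C_1(p(\delta))}+o\Big(\log\frac1{\delta\epsilon}\Big).\tag{1}$$
The queries of $dyaPM$ are connected. Their strategy $hiePM$ needs only $O(1/\delta)$ query sets, but its guaranteed rate is below capacity.

Zhou and Hero [14] and Sun and Zhou [15] proved second-order achievability bounds using random, disconnected queries. Both papers leave the converse open. The adaptive converses known to us replace every query by the least noisy one.

### B. Our Contributions

1. We replace the first term of (1) by a sum over scales, and its remainder by a constant (Theorem 1 and Corollary 1). The profile need not be continuous, and it may depend on $\delta$.
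2. We prove a matching converse for all strategies and all $\epsilon\in(0,1)$ (Theorem 2). For constant noise it also sharpens [10] on the BSC.
3. We attain the bound with $O(1/\delta)$ intervals. For a fixed profile, connectivity and a codebook of linear size therefore cost only a bounded number of queries.

The design of $winPM$ borrows several ideas. The smallest heavy dyadic block and the coarse-binned posterior come from [1], and randomized rounding from [3]. The random window is an interval version of the random cyclic shift of Li and El Gamal [16]. Sequential tests on small blocks are used in [17], and stopping at time zero in [5].

### C. Notations

Logarithms are natural, $[M]=\{1,\dots,M\}$ and $x_+=\max\{x,0\}$. For a probability vector $\boldsymbol\pi$ we write $\pi_S=\sum_{i\in S}\pi_i$ and $r(\boldsymbol\pi)=1-\max_i\pi_i$. The Kullback–Leibler divergence is $D(\cdot\|\cdot)$. We write $I(q,p)$ for the mutual information of a BSC with crossover probability $p$ and input $\mathrm{Bern}(q)$, and put
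$$C(p)=I(\tfrac12,p),\qquad C_1(p)=D(\mathrm{Bern}(p)\|\mathrm{Bern}(1-p)).$$
Unless stated otherwise, $O(\cdot)$ hides only absolute constants.

## II. Problem Setup

The target $\theta$ is uniform on $[M]$, where $M=1/\delta\ge2$ is an integer. A query of a nonempty set $S\subseteq[M]$ returns $\mathbf 1(\theta\in S)$, flipped independently with probability $p_{|S|}$. We assume only that
$$0<p_1\le p_2\le\dots\le p_M\le\tfrac12,\qquad p_1<\tfrac12.\tag{2}$$
The model of [1] is the case $p_j=p(j\delta)$ for $j<M$. The value $p_M$ plays no role there, and we take $p_M=p_{M-1}$. In all cases we set $p_j=p_M$ for $j>M$.

A strategy chooses queries adaptively, possibly at random. It stops after $\tau$ queries and declares $\hat\theta$. Let $\tau^*(\delta,\epsilon)$ be the infimum of $\mathbb E[\tau]$ over all strategies with $\mathbb P(\hat\theta\ne\theta)\le\epsilon$. Following [1], we also track computation and memory, the geometry of the queries, and the *query cardinality*, which is the number of sets a strategy may query.

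**Definition 1.** Let $c_j=C(p_j)$ and $D_1=C_1(p_1)$. With $1/0=\infty$, define
$$w_k=\min_{1\le j\le k}\frac{k}{j\,c_j},\qquad W=w_M,\qquad T=\sum_{k=1}^M\frac{w_k}{k}=\sum_{k=1}^M\frac1{\max_{j\le k}jc_j}.$$

When $k$ candidates remain, a query of size $j$ covers a fraction $j/k$ of them through a channel of capacity $c_j$. Thus $w_k$ plays the role of the cost of one nat at scale $k$. The quantity $W$ is the cost of the first nat, and $T$ is the total over all scales.

## III. Proposed Search Strategy and Main Results

Table I compares the guarantees for a fixed continuous profile, with $p_0=p(0+)$.

**Table I.** The first three rows are as stated in [1].

| Strategy | Rate | Excess over $\tau^*$ | Geometry | Cardinality |
|---|---|---|---|---|
| $sortPM$ | $C(p_0)$ | $o(\log\frac1{\delta\epsilon})$ as $\epsilon\to0$ | arbitrary | $O(2^{1/\delta})$ |
| $dyaPM$ | $C(p_0)$ | $o(\log\frac1{\delta\epsilon})$ as $\epsilon\to0$ | connected | $O(1/\delta^2)$ |
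| $hiePM$ | $I(\frac13,p_0)$ | $O(\log\frac1{\delta\epsilon})$ | connected | $O(1/\delta)$ |
| $winPM$ (Theorem 2) | $C(p_0)$ | $O(1)$ for every $\epsilon$ | connected | $\le10/\delta$ |

### A. Windowed Posterior Matching

Let $L=\lceil\log_2M\rceil$. A *block of order $l$* is a nonempty set of the form $[M]\cap\{n2^l+1,\dots,(n+1)2^l\}$. Put $g_l=\lfloor2l/3\rfloor$. For $1\le l\le L$, let $\mathcal A_l$ consist of the intervals that lie in one block of order $l$ and are unions of blocks of order $g_l$. The codebook is $\mathcal A=\bigcup_l\mathcal A_l$. It contains all singletons.

The strategy uses the following primitive, which is either a single query or a sweep by smaller queries.

**Lemma 1.** Let $1\le l\le L$, $k=2^l$ and $v_l=\min\{1/c_k,\,64w_k\}$. There are a number $\tilde p_l\in\{p_k,\frac14\}$ with $\tilde p_l<\frac12$ and a procedure, called a *level-$l$ measurement*, with the following properties. Given $S\in\mathcal A_l\cup\{\emptyset\}$, it queries only sets in $\mathcal A$. For every value of $\theta$, it returns $\mathbf 1(\theta\in S)$ flipped with probability exactly $\tilde p_l$, and it uses at most $v_lC(\tilde p_l)$ queries in expectation.

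*Proof.* See Appendix C. ∎

Given a posterior $\boldsymbol\pi$, lay the bins out in order along $[0,1]$, giving bin $i$ length $\pi_i$. A block $B$ then occupies an interval $\hat B$ of length $\pi_B$. Set $\tilde p_0=p_1$.

**Algorithm 1 ($winPM$).** Start with the uniform $\boldsymbol\pi$. While $r(\boldsymbol\pi)>\epsilon$, repeat the following round.

1. Let $l$ be the smallest order of a block with mass greater than $7/8$.
2. *Confirmation round* ($l=0$). Query the heavy bin and call the answer $Y$. Set $a_i=1$ on that bin and $a_i=0$ elsewhere.
3. *Matching round* ($l\ge1$). Draw $u$ uniformly from $[\frac18,\frac38]$ and let $J=[u,u+\frac12]$. For each block $B$ of order $g_l$, set $a_i=|\hat B\cap J|/\pi_B$ for $i\in B$, and include $B$ in $S$ with this probability. Let $Y$ be a level-$l$ measurement of $S$.
4. Update $\boldsymbol\pi$ by Bayes' rule with $\mathbb P(Y=1\mid\theta=i)=\tilde p_l+(1-2\tilde p_l)a_i$.

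On stopping, declare the most likely bin.

In a matching round, the image of the heavy block contains $[\frac18,\frac78]\supseteq J$. Only the blocks at the two ends of $J$ are randomized. Hence $S\in\mathcal A_l\cup\{\emptyset\}$. The rounding coins and the internal data of the measurement are discarded, so $\boldsymbol\pi$ is the exact posterior given the past values of $u$ and $Y$.

**Theorem 1.** There is an absolute constant $A$ such that, for every profile (2) and every $\epsilon\in(0,1)$, $winPM$ has error probability at most $\epsilon$ and
$$\mathbb E[\tau]\le T+\frac{\log(1/\epsilon)}{D_1}+AW.$$
Its queries are intervals from $\mathcal A$, and $|\mathcal A|\le10/\delta$.

*Proof.* See Appendix A-B. ∎

**Remark 1.** The order of the cardinality is optimal. A family of $n$ intervals cuts $[M]$ into at most $2n+1$ classes of indistinguishable bins, so $2n+1\ge(1-\epsilon)M$ is necessary.

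**Remark 2.** As in [1], the posterior is a step function, here with at most $4t+1$ pieces after $t$ rounds. The heavy block can be found by moving up through the blocks that contain the posterior median. Once the parameters of the $L$ measurements are tabulated, the bookkeeping of round $t$ takes $O(t+\log M)$ arithmetic operations and stored numbers.

### B. The Minimum Search Time

**Theorem 2.** There is an absolute constant $A$ such that, for every profile (2) and every $\epsilon\in(0,1)$,
$$\left|\,\tau^*(\delta,\epsilon)-(1-\epsilon)\Big(T+\frac{\log\max\{1/\epsilon,\ T/W\}}{D_1}\Big)\right|\le AW.$$
To attain the upper bound, let $\epsilon'=\min\{\epsilon,W/T\}$. Run $winPM$ with parameter $\epsilon'$ with probability $(1-\epsilon)/(1-\epsilon')$, and otherwise guess without querying.

*Proof.* See Appendix A-C. ∎

**Remark 3.** The remainder in this formula can be of order $W$. Take $\epsilon=1/10$, $p_1=1/(10M)$ and $p_j=\frac12$ for $j\ge2$. Then $T=W\ge M/\log2$, so the main term is at least $0.9W$. Querying each bin once meets the error constraint with $M\le0.7W$ queries.

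The constants in our proofs are very large. We have not optimized them, and we make no claim about performance at small resolutions.

### C. Asymptotic Results

**Corollary 1.** Let $p:(0,1)\to(0,\frac12)$ be non-decreasing and $p_j=p(j\delta)$. For all $\delta$ and $\epsilon$,
$$\tau^*(\delta,\epsilon)=(1-\epsilon)\left(\int_\delta^{1/2}\frac{dx}{x\,C(p(x))}+\frac{\log\max\{1/\epsilon,\log(1/\delta)\}}{C_1(p(\delta))}\right)+O(1),\tag{3}$$
where the constant depends only on an upper bound for $p(1/2)$ that is smaller than $\frac12$. The same formula holds when the queries are restricted to $\mathcal A$.

*Proof.* See Appendix A-D. ∎

## IV. Examples

In this section the constants may depend on the profile.

*Fast decay.* Suppose $p_0=p(0+)>0$. The derivative of $1/C$ is positive and continuous on $[p_0,p(\frac12)]$. Hence the integral in (3) equals $\log(1/\delta)/C(p_0)+O(1)$ if and only if
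$$\int_0^{1/2}\frac{p(x)-p_0}{x}\,dx<\infty.$$
This is the exact condition for size dependence to cost only a bounded number of queries. It holds for the profile $0.1+0.5x$, $x\le\frac12$, simulated in [1].

*Slow decay.* Let $p(x)=p_0+(\log\frac1x)^{-s}$ for small $x$, with $0<p_0<\frac12$ and $0<s<1$. The integral is
$$\frac{\log(1/\delta)}{C(p_0)}+(1+o(1))\,\frac{\log\frac{1-p_0}{p_0}}{(1-s)\,C(p_0)^2}\Big(\log\frac1\delta\Big)^{1-s}.$$
No strategy avoids the second term. A converse based on the least noisy channel $p(\delta)$ misses the factor $1/(1-s)$.

*Noise that scales with the resolution.* Let $p_j=f(\log j/\log M)$, where $f:[0,1]\to(0,\frac12)$ is non-decreasing. The integral is $\log M\int_0^1ds/C(f(s))+O(1)$. The optimal rate is therefore the harmonic mean of the capacities over the scales.

## V. Conclusion

The minimum search time under size-dependent noise is a sum of costs over scales plus a confirmation time, up to the cost of a bounded number of nats at the coarsest scale. A linear-size codebook of intervals attains it. Our codebook is larger than the dyadic tree by a constant factor, so the results do not determine the rate of $hiePM$ itself. We also leave asymmetric and non-binary observations untreated.

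## References

[1] S.-E. Chiu and T. Javidi, "Low complexity sequential search with size-dependent measurement noise," *IEEE Trans. Inf. Theory*, 2021; arXiv:2005.07814.

[2] M. Horstein, "Sequential transmission using noiseless feedback," *IEEE Trans. Inf. Theory*, 1963.

[3] M. V. Burnashev and K. Sh. Zigangirov, "An interval estimation problem for controlled observations," *Probl. Inf. Transm.*, 1974.

[4] M. V. Burnashev, "Data transmission over a discrete channel with feedback. Random transmission time," *Probl. Inf. Transm.*, 1976.

[5] Y. Polyanskiy, H. V. Poor and S. Verdú, "Feedback in the non-asymptotic regime," *IEEE Trans. Inf. Theory*, 2011.

[6] M. Naghshvar, T. Javidi and M. Wigger, "Extrinsic Jensen–Shannon divergence: Applications to variable-length coding," *IEEE Trans. Inf. Theory*, 2015.

[7] H. Yang, M. Pan, A. Antonini and R. D. Wesel, "Sequential transmission over binary asymmetric channels with feedback," *IEEE Trans. Inf. Theory*, 2022.

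[8] D. Dereniowski, A. Łukasiewicz and P. Uznański, "Noisy (binary) searching: Simple, fast and correct," arXiv:2107.05753.

[9] Y. Gu and Y. Xu, "Optimal bounds for noisy sorting," *STOC*, 2023.

[10] R. C. Yavas, "A tight second-order converse bound for variable-length feedback codes," arXiv:2609.11368, 2026.

[11] M. Naghshvar and T. Javidi, "Two-dimensional visual search," *ISIT*, 2013.

[12] Y. Kaspi, O. Shayevitz and T. Javidi, "Searching with measurement dependent noise," *IEEE Trans. Inf. Theory*, 2018.

[13] A. Lalitha, N. Ronquillo and T. Javidi, "Improved target acquisition rates with feedback codes," arXiv:1712.05865.

[14] L. Zhou and A. Hero, "Achievable resolution limits for the noisy adaptive 20 questions problem," arXiv:2105.00265.

[15] C. Sun and L. Zhou, "Privacy-resolution tradeoff for adaptive noisy twenty questions estimation," arXiv:2601.16825, 2026.

[16] C. T. Li and A. El Gamal, "An efficient feedback coding scheme with low error probability for discrete memoryless channels," *IEEE Trans. Inf. Theory*, 2015.

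[17] C. Wang, K. Cohen and Q. Zhao, "Information-directed random walk for rare event detection in hierarchical processes," arXiv:1612.09067.

## Appendix A. Proof of the Theorems

### A. Overview of the Proof

For Theorem 1 we show that the rounds of level above $h$ use a total capacity of at most $(L-h)\log2+O(1)$. Summation by parts then gives $T+O(W)$. Capacity is lost only when an end of the window falls inside a block, and Lemma 2 shows that these losses are summable over all levels.

For Theorem 2 we use one potential $F_k$ per scale. It measures the information still needed to reduce the search to about $k$ candidates. A balanced query of size less than $k$ cannot decrease its expectation (Lemma 3), so the potentials can be added with weights $w_k-w_{k-1}$. A log-odds potential, in the spirit of [4], [6], accounts for confirmation (Lemma 4). As in [10], the term $\log(T/W)$ arises because it is wasteful to stop late with a moderate posterior error. We prove this with a Bhattacharyya supermartingale (Lemma 5).

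The standard Facts 1–3 are collected in Appendix B, and the lemmas are proved in Appendix C. Throughout,
$$\beta_j=1-2p_j,\qquad\lambda=\log\frac{1-p_1}{p_1},\qquad\mu_k=w_k-w_{k-1}\quad(w_0=0).$$
In one-step calculations, a prime denotes the value after the observation $Y$, and expectations are conditional on the past. The laws of $Y$ given $\theta=i$ and given $\theta\in N$ are $P_i$ and $P_N$, and its unconditional law is $P$. All posterior masses are positive, because $p_1>0$.

### B. Proof of Theorem 1

*Codebook.* A block of order $l$ contains at most $n_l=2^{\lceil l/3\rceil}$ blocks of order $g_l$. Hence
$$|\mathcal A|\le\sum_{l=1}^L2^{L-l}\,\frac{n_l(n_l+1)}2\le2^L\cdot\frac72\sum_{s\ge1}(2^{-s}+4^{-s})=\frac{14}3\,2^L<10M.$$

*Matching rounds.* Let $l_t$ be the level of round $t$, and put $\tilde c_t=C(\tilde p_{l_t})$ and $\tilde\beta_t=1-2\tilde p_{l_t}$. Sums over $t$ run over the executed rounds. Define
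$$H_h=-\sum_B\pi_B\log\pi_B,\qquad Q_h=\sum_B\pi_B^2,$$
where $B$ runs over the blocks of order $h$. Lemma 2 states that, with $\kappa=2^{-13}$ and $0\le f\le h<L$,
$$\mathbb E\sum_t\tilde\beta_t^2\,Q_f(t)\,\mathbf 1(g_{l_t}\le h<l_t)\le2^{12}\,2^{-\kappa(h-f)}.\tag{4}$$

Fix $h<L$. In any round, given $u$, the expected decrease of $H_h$ is $\sum_B\pi_BD(P_B\|P)\ge0$.

Suppose $l_t>h$, and let $e_t=\max\{h,g_{l_t}\}$. Then $P$ is uniform, because $\sum_i\pi_ia_i=\frac12$. Consider a block $B$ of order $e_t$. An end of $J$ lies in the interior of $\hat B$ with probability at most $8\pi_B$. Otherwise $a$ is identically $0$ or identically $1$ on $B$, and each order-$h$ block inside $B$ has divergence $\tilde c_t$. The expected decrease of $H_h$ is therefore at least $\tilde c_t(1-8Q_{e_t})$.

Initially $H_h\le(L-h)\log2$, and always $\tilde c_t\le\tilde\beta_t^2$. Hence
$$\mathbb E\sum_t\tilde c_t\mathbf 1(l_t>h)\le(L-h)\log2+8\,\mathbb E\sum_t\tilde\beta_t^2Q_{e_t}(t)\mathbf 1(l_t>h).$$
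For the rounds with $e_t=h$, apply (4) with $f=h$. For the remaining rounds of level $l$, apply (4) with $(g_l,l-1)$ in place of $(f,h)$. Since $l-1-g_l\ge l/3-1$, the resulting series converges, and
$$\mathbb E\sum_t\tilde c_t\mathbf 1(l_t>h)\le(L-h)\log2+O(1).\tag{5}$$

The sequence $v_l$ is non-decreasing; put $v_0=0$. By Lemma 1 and (5), the expected number of queries in matching rounds is at most
$$\mathbb E\sum_tv_{l_t}\tilde c_t=\sum_{h=0}^{L-1}(v_{h+1}-v_h)\,\mathbb E\sum_t\tilde c_t\mathbf 1(l_t>h)\le\log2\sum_{l=1}^Lv_l+O(v_L).\tag{6}$$

Let $k=2^l$. In the minimum defining $w_{64k}$, the terms with $j\le k$ are at least $64w_k$, and the other terms are at least $1/c_k$. Thus $v_l\le w_{2^{l+6}}$. Grouping the terms of $T$ dyadically gives $\log2\sum_{l=0}^{L-2}w_{2^l}\le T$. By Fact 3, $w_{2^l}\le128W$ for $l\le L+6$. So (6) is at most $T+O(W)$.

*Confirmation rounds.* The function $r$ is concave and the posterior is a martingale. Hence $\sqrt r$ is a supermartingale and $\log(1/r)$ is a submartingale.

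In a confirmation round with heavy bin $i$, we have $r<\frac18$ and $r'\le1-\pi_i'$. Fact 2 gives $\mathbb E\sqrt{r'}\le\sqrt r\,(1-\beta_1^2/4)$. Summing over the confirmation rounds,
$$\mathbb E\sum_t\sqrt{r_t}\,\mathbf 1(l_t=0)\le4/\beta_1^2\le4W.$$
In such a round, by Fact 1, $\log(1/r)$ increases in expectation by at least
$$D(P\|\mathrm{Bern}(p_1))=(1-r)D_1-I(r,p_1)\ge D_1(1-9\sqrt r).$$

Every $\tilde p_l$ is at least $\min\{p_1,\frac14\}$, so no round divides a posterior mass by more than $3e^\lambda$. Hence $0\le\log(1/r)\le\log(1/\epsilon)+\lambda+\log3$ up to and including the stopping time. The expected number of confirmation rounds is thus at most
$$\frac{\log(1/\epsilon)+\lambda+\log3}{D_1}+36W=\frac{\log(1/\epsilon)}{D_1}+O(W).$$

These estimates hold for the first $n$ rounds, and extend to all rounds by monotone convergence. With (5) for $h=0$, they show that the algorithm stops almost surely. Its error probability is the expected final value of $r$, which is at most $\epsilon$. ∎

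### C. Proof of Theorem 2

*Upper bound.* The stated strategy succeeds with probability at least $1-\epsilon$. It runs $winPM$ with probability at most $1-\epsilon+\epsilon'$. Since $\epsilon'T\le W$ and $\epsilon'\log(1/\epsilon')/D_1\le W$, Theorem 1 gives the claim.

*Potentials for the lower bound.* Fix a strategy with error probability at most $\epsilon$ and $\mathbb E\tau<\infty$. Let $\boldsymbol\pi(t)$ be the posterior given its random seed and its first $t$ answers, and put $r_t=r(\boldsymbol\pi(t))$. Then $\mathbb Er_\tau\le\epsilon$. Fix the absolute constants
$$q_0=2^{-14},\qquad\eta=q_0/2,\qquad\alpha=1+2/q_0^2,\qquad K=e^\alpha/\eta.$$
A query $S$ is *balanced* if $q_0\le\pi_S\le1-q_0$. For $k\in[M]$ and $N\subseteq[M]$, define
$$F_k(\boldsymbol\pi,N)=\sum_{i\in N}\pi_i\log\frac{\pi_N^{\alpha}}{Kk\pi_i},\qquad F_k(\boldsymbol\pi)=\max_NF_k(\boldsymbol\pi,N),\qquad\Phi=\sum_{k=1}^M\mu_kF_k.$$
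The empty set has value $0$, so
$$0\le F_k(\boldsymbol\pi)\le\sum_i\pi_i\Big(\log\frac1{k\pi_i}\Big)_+.\tag{7}$$

Let
$$G(x)=\sum_{k=1}^M\mu_k\min\{x,\log(M/k)\},\qquad T_0=G(\log M)=\sum_{k<M}w_k\log(1+1/k).$$
The function $G$ is concave, non-decreasing and $W$-Lipschitz, with $G(0)=0$. It increases strictly up to $\log M$ and is constant afterwards. From $\frac1{k+1}\le\log(1+\frac1k)\le\frac1k$ we get $T-W\le T_0\le T$. Taking $N=[M]$ gives
$$\Phi(\boldsymbol\pi(0))\ge T_0-W\log K.\tag{8}$$

Let $z(x)=x-1+e^{-x}$ for $x\ge0$, and $z(x)=0$ for $x<0$. The confirmation potential is
$$Z(\boldsymbol\pi)=\frac1{D_1}\sum_i\pi_i\,z\Big(\log\frac{\pi_i}{1-\pi_i}-\log\frac1{q_0}-\lambda\Big).$$
It is nonnegative and vanishes at time $0$. Since $z(x)\ge x-1$, the term of the most likely bin and Fact 3 give
$$Z(\boldsymbol\pi)\ge\frac{1-r}{D_1}\log\frac1r-O(W).\tag{9}$$

For one query, define
$$\ell_k=(F_k-\mathbb EF_k')_+,\qquad\phi=\sum_k\mu_k\ell_k,\qquad\zeta=\mathbb EZ'-Z,\qquad\sigma=\sqrt r-\mathbb E\sqrt{r'}\ge0.$$
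Let $\Omega$ be the expected sum of $\phi$ over the unbalanced queries. It is finite by Lemma 3. Let $\Gamma_t$ be the sum of $c_{|S|}$ over the balanced queries among the first $t$.

*The basic inequality.* Lemma 4 states that every query satisfies
$$\phi+\phi\,\mathbf 1(\text{unbalanced})+\zeta\le1+1024\,W\sigma.\tag{10}$$
The expected sum of the $\sigma$'s is at most $1$. Sum (10) up to $\min\{\tau,n\}$ and let $n\to\infty$, using the boundedness of $\Phi$ and Fatou's lemma for $Z$. This gives
$$\mathbb E\tau\ge\Phi(\boldsymbol\pi(0))-\mathbb E\Phi(\boldsymbol\pi(\tau))+\mathbb EZ(\boldsymbol\pi(\tau))+\Omega-O(W).$$
Lemma 5 states that every stopping time $\nu\le\tau$ satisfies
$$\mathbb E\Phi(\boldsymbol\pi(\nu))\le\mathbb E\big[r_\nu\,(T_0-q_0^2G(\Gamma_\nu))\big]+2W.\tag{11}$$
From now on write $r=r_\tau$ and $\bar G=G(\Gamma_\tau)$. By (8), (9) and (11),
$$\mathbb E\tau\ge\mathbb E\Big[(1-r)T+q_0^2\,r\bar G+\frac{1-r}{D_1}\log\frac1r\Big]+\Omega-O(W).\tag{12}$$

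*The term $\log(1/\epsilon)$.* The function $(1-r)\log(1/r)$ is convex and decreasing. Drop the terms containing $\bar G$ and $\Omega$ from (12) and apply Jensen's inequality:
$$\mathbb E\tau\ge(1-\epsilon)\Big(T+\frac{\log(1/\epsilon)}{D_1}\Big)-O(W).\tag{13}$$

*The term $\log(T/W)$.* We first bound the probability of succeeding with a small value of $\Gamma_\tau$. Fix $\gamma\ge0$, and let $\nu$ be the minimum of $\tau$ and the first time at which $\Gamma_t>\gamma$. Then $\Gamma_\nu\le\gamma+1$.

By (7), $F_k$ can fall by at most $\log(M/k)$ in total. By Lemma 3(a), $\ell_k\le c_{|S|}$ for every query. Therefore
$$F_k(\boldsymbol\pi(0))-\mathbb EF_k(\boldsymbol\pi(\nu))\le\min\{\gamma,\log(M/k)\}+1+\mathbb E\sum_{\text{unbalanced}}\ell_k.$$
Multiply by $\mu_k$, sum over $k$, and use (8) and (11). For an absolute constant $A_1\ge1$,
$$T_0\,\mathbb E[1-r_\nu]\le G(\gamma)+\Omega+A_1W.$$
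On the event $\Gamma_\tau\le\gamma$ we have $\nu=\tau$. Hence, for $0\le x<T_0$,
$$\mathbb E[(1-r)\mathbf 1(\bar G\le x)]\le\frac{x+\Omega+A_1W}{T_0}.$$
Integrating against $dx/(W+x)$ over $[0,T_0)$ gives
$$\mathbb E\Big[(1-r)\log\frac{W+T_0}{W+\bar G}\Big]\le A_1+\frac\Omega W.\tag{14}$$

Next apply $\log y\le q_0^2y+2\log(1/q_0)$ to $y=r(1+\bar G/W)$. Since $1/D_1\le W$,
$$q_0^2\,r\bar G+\frac{1-r}{D_1}\log\frac1r\ge\frac{1-r}{D_1}\log\frac{W+\bar G}W-O(W).$$
Insert this in (12), and use (14) and $W+T_0\ge T$:
$$\mathbb E\tau\ge\mathbb E[1-r]\Big(T+\frac{\log(T/W)}{D_1}\Big)+\Omega-\frac{\Omega}{WD_1}-O(W).$$
Here $WD_1\ge1$, $T\ge W$ and $\mathbb E[1-r]\ge1-\epsilon$. Together with (13), this proves the lower bound. ∎

### D. Proof of Corollary 1

Let $\psi(x)=1/C(p(x))$, which is non-decreasing. Here constants may depend on $\psi(\frac12)$. The choice $j=\lfloor M/2\rfloor$ gives $W\le3\psi(\frac12)$.

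Let $k\le M/2$, and let $j$ attain $w_k$. Then $k/j=w_kc_j\le W$ and $w_k\ge1/c_j$. Hence
$$\psi(k\delta/W)\le w_k\le\psi(k\delta).$$
For $s\in\{1,1/W\}$, monotonicity and boundedness of $\psi$ on $(0,\frac12]$ give
$$\sum_{k\le M/2}\frac{\psi(sk\delta)}k=\int_{s\delta}^{s/2}\psi(x)\frac{dx}x+O(1)=\int_\delta^{1/2}\psi(x)\frac{dx}x+O(1).$$
The terms with $k>M/2$ contribute $O(W)$ to $T$. So $T$ equals the integral in (3) up to $O(1)$.

Finally, $\log M\le T\le W(1+\log M)$, so $\log(T/W)=\log\log M+O(1)$. Since $1/D_1\le W$, Theorem 2 gives (3). ∎

## Appendix B. Preliminaries

**Fact 1.** Let $0<p\le\frac12$ and $\beta=1-2p$. Then
$$\frac{\beta^2}2\le C(p)\le\beta^2,\qquad\log\frac{1-p}p\ge2\beta,\qquad C_1(p)=\beta\log\frac{1-p}p\ge2C(p).$$
Moreover, $I(q,p)\le16qC(p)$ if $p\ge\frac14$, and for every $p$,
$$I(q,p)\le16\sqrt{\min\{q,1-q\}}\;C(p).$$

*Proof.* The first line follows from $C(p)=\sum_{n\ge1}\beta^{2n}/(2n(2n-1))$ and $\log\frac{1-p}p=2\operatorname{artanh}\beta$. If $p\ge\frac14$, bounding divergence by chi-square gives $I(q,p)\le\frac{16}3q\beta^2\le16qC(p)$. If $p\le\frac14$, then $C(p)\ge\frac18$, and $I(q,p)$ is at most the entropy of $\mathrm{Bern}(q)$, which is at most $2\sqrt q$. Finally, $I(q,p)=I(1-q,p)$. ∎

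**Fact 2.** Let $N\ne\emptyset$, $b=\pi_N$ and $d=|P_N(1)-P(1)|$. Then $b'=bP_N(Y)/P(Y)$, and
$$\mathbb E[b'\log b']=b\log b+bD(P_N\|P),\qquad D(P_N\|P)\ge2d^2,\qquad\mathbb E\sqrt{b'}\le\sqrt b\,(1-d^2/2).$$

*Proof.* These are Bayes' rule, Pinsker's inequality, and the bound $\sum_y\sqrt{P_N(y)P(y)}\le\sqrt{1-d^2}$. ∎

**Fact 3.** The sequence $w_k$ is non-decreasing and $w_k/k$ is non-increasing. For $k>j$ we have $0\le\mu_k\le1/(jc_j)$. Also $w_jc_j\le1$, $W\le T$, and each of $1/\beta_1^2$, $1/D_1$ and $\lambda/D_1$ is at most $W$.

*Proof.* The monotonicity of $w_k/k$ is immediate. It gives $W\le T$ and $\mu_k\le w_k/k\le1/(jc_j)$. Since $1/c_{k+1}\ge1/c_k\ge w_k$, we have $w_{k+1}=\min\{\frac{k+1}kw_k,\,1/c_{k+1}\}\ge w_k$. The last claims follow from $W\ge1/c_1\ge1/\beta_1^2$ and $D_1=\beta_1\lambda\ge2\beta_1^2$. ∎

## Appendix C. Technical Lemmas

*Proof of Lemma 1.* If $S$ is empty, generate the answer without querying. A crossover probability can be raised to any value up to $\frac12$ by flipping the answer at random. So if $1/c_k\le64w_k$, one query of $S$ suffices, with $\tilde p_l=p_k$.

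Otherwise, let $j\le k$ attain $w_k$, and cut $S$ along the blocks of order $\lfloor\log_2j\rfloor$. This gives $n\le2k/j$ pieces of size at most $j$. They belong to $\mathcal A$, because $g_l$ is non-decreasing.

Query each piece repeatedly, with crossover probability raised to $p_j$. Run a walk from $0$ that moves by $+1$ on the answer $1$ and by $-1$ on the answer $0$. Stop it at
$$-\Big\lceil\frac{\log4}{\lambda_j}\Big\rceil\quad\text{or}\quad\Big\lceil\frac{\log(4n)}{\lambda_j}\Big\rceil,\qquad\text{where }\lambda_j=\log\frac{1-p_j}{p_j}\ge2\beta_j.$$
Use the exponential martingale of the walk and Wald's identity. A piece without the target reaches the upper boundary with probability at most $1/(4n)$, and takes at most $2/\beta_j^2$ queries on average. The piece with the target reaches the lower boundary with probability at most $\frac14$, and takes at most $2n/\beta_j^2$ queries on average. The total expected cost is at most
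$$4n/\beta_j^2\le8w_k\le v_lC(\tfrac14).$$

Report $1$ if some walk reaches its upper boundary. The false-alarm probability $e_0$ and the miss probability $e_1$ are known, are at most $\frac14$, and do not depend on the position of $\theta$ outside or inside $S$. Put $s=1/(2(1-e_0-e_1))\le1$. Output $1$ with probability $\frac14-se_0$ after a report of $0$, and with probability $\frac34+se_1$ after a report of $1$. The result is a BSC with crossover probability $\frac14$. ∎

**Lemma 2.** Under $winPM$, inequality (4) holds.

*Proof.* Fix a block $B$ of order $h<L$, so that $m=\pi_B\in(0,1)$. Define
$$\rho=\sum_{R\subseteq B}(\pi_R/m)^2\le1,\qquad V_B=m\,(1-m)^{1/4}\rho^\kappa,$$
where $R$ runs over the blocks of order $f$ inside $B$.

*One round, given $u$.* Write $\beta=\tilde\beta_t$ and
$$\Delta=\mathbb E[a_\theta\mid\theta\in B]-\mathbb E[a_\theta\mid\theta\notin B].$$
Let $X=(1-m')/(1-m)$ and $s=\mathbb E(\sqrt X-1)^2$. Then $\mathbb EX=1$, and Fact 2 applied to $B^c$ gives $s=2-2\mathbb E\sqrt X\ge(\beta m\Delta)^2$. We also have
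$$\frac{m'}m=1-\frac{1-m}m(X-1),\qquad(X-1)(\sqrt X-1)\ge(\sqrt X-1)^2.$$
Consequently
$$\mathbb E\Big[\frac{m'}m\sqrt X\Big]\le1-\frac s2-\frac{1-m}m\,s\le1-\frac s{2m}\le1-\frac{\beta^2m\Delta^2}2.\tag{15}$$

Let $\omega_R$ be the probability weights proportional to $\pi_R^2$. Since $\sum_yP_R(y)^2\le(1+\beta^2)/2$, the Cauchy–Schwarz inequality gives
$$\mathbb E\Big[\frac{m'}m\sqrt{\frac{\rho'}\rho}\Big]=\sum_y\Big(\sum_R\omega_RP_R(y)^2\Big)^{1/2}\le\sqrt{1+\beta^2}\le1+\frac{\beta^2}2.\tag{16}$$
If $a$ is constant on $B$, then $\rho'=\rho$ and the left side of (16) equals $1$.

By the weighted arithmetic-geometric mean inequality,
$$X^{1/4}(\rho'/\rho)^\kappa\le1+\tfrac12(\sqrt X-1)+2\kappa\big(\sqrt{\rho'/\rho}-1\big).$$
Multiply by $m'/m$ and use (15) and (16):
$$\frac{\mathbb EV_B'}{V_B}\le1-\frac{\beta^2m\Delta^2}4+\kappa\beta^2\,\mathbf 1(a\text{ is not constant on }B).\tag{17}$$

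*The three kinds of round.* In a confirmation round, either $a$ is constant on $B$, or $B$ contains the heavy bin and $m,\Delta\ge\frac78$. In a matching round with $g_{l_t}>h$, the vector $a$ is constant on $B$. In these cases the right side of (17) is at most $1$.

In a matching round with $g_{l_t}\le h$,
$$\Delta=\frac{|\hat B\cap J|-m/2}{m(1-m)}.$$
As a function of $u$, the length $|\hat B\cap J|$ is a trapezoid. On its flat parts it equals $0$ or $\min\{m,\frac12\}$, so $|\Delta|\ge\frac12$. On each of its two sloped parts, $|d\Delta/du|\ge4$. Hence $\{u:|\Delta|<\frac18\}$ has length at most $\frac18$ and probability at most $\frac12$, which gives $\mathbb E\Delta^2\ge1/128$. The indicator in (17) has mean at most $8m$. Averaging over $u$,
$$\mathbb EV_B'\le V_B\,(1-2^{-10}\beta^2m).$$

*Summation.* When $l_t>h$, every block of order $h$ has $m\le\frac78$. Then
$$\sum_BmV_B\ge\frac12\sum_Bm^2\rho=\frac{Q_f}2.$$
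So the left side of (4) is at most $2^{11}\sum_BV_B(0)$.

Initially, a block with $n\le2^h$ bins has $m=n/M$ and $\rho\le2^f/n$. Thus $V_B(0)\le(2^h/M)\,2^{-\kappa(h-f)}$. There are at most $2M/2^h$ blocks, and (4) follows. ∎

**Lemma 3.** Consider a query $S$ with $|S|=j$ and $\pi_S=q$.

(a) For every $k$, $\ell_k\le I(q,p_j)\le c_j$.

(b) If $S$ is balanced, then $\ell_k=0$ for $k>j$, and $\phi\le1$.

(c) If $S$ is unbalanced, then $\phi\le\frac14$.

*Proof.* We may assume $c_j>0$, since otherwise the posterior does not change. For a nonempty set $N$, let $b=\pi_N$ and $q_N=\pi_{S\cap N}/b$. We have
$$\sum_{i\in N}\pi_iD(P_i\|P)=b\,I(q_N,p_j)+b\,D(P_N\|P).$$
With Fact 2, this gives
$$F_k(\boldsymbol\pi,N)-\mathbb EF_k(\boldsymbol\pi',N)=b\,I(q_N,p_j)-(\alpha-1)\,b\,D(P_N\|P).\tag{18}$$
For $R\subseteq N$, convexity of $x\log x$ gives
$$F_k(\boldsymbol\pi,N)-F_k(\boldsymbol\pi,N\setminus R)\le\sum_{i\in R}\pi_i\log\frac{(eb)^\alpha}{Kk\pi_i}\le\sum_{i\in R}\pi_i\log\frac{\eta b}{k\pi_i}.\tag{19}$$

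Now let $N$ attain $F_k(\boldsymbol\pi)$. If $N$ is empty, then $\ell_k=0$. Otherwise, $\ell_k$ is at most the positive part of (18). Taking $R=\{i\}$ in (19) shows that
$$\pi_i\le\eta b/k\qquad\text{for all }i\in N.\tag{20}$$

(a) By the chain rule, conditioning on $\mathbf 1(\theta\in N)$, we have $b\,I(q_N,p_j)\le I(q,p_j)$.

(b) Let $k>j$. By (20), $q_N\le\eta=q_0/2$, whereas $q\ge q_0$. Pinsker's inequality gives $(\alpha-1)D(P_N\|P)\ge\beta_j^2\ge c_j$. So (18) is nonpositive and $\ell_k=0$. By (a), $\phi\le w_jc_j\le1$.

(c) By (a) and Fact 1, the scales $k\le j$ contribute at most $16\sqrt{q_0}\,w_jc_j\le\frac18$ to $\phi$. We claim that
$$\sum_k\ell_k\le16\eta\,jc_j.\tag{21}$$

If $p_j\ge\frac14$, then Fact 1, (18) and (20) give
$$\ell_k\le16c_j\sum_{i\in S}\pi_i\mathbf 1(k\le\eta/\pi_i).$$
Summing over $k$ gives (21).

If $p_j<\frac14$, use the set $N\setminus S$ after the query. By (18), its value does not decrease in expectation. Hence, by (19),
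$$\ell_k\le\sum_{i\in S}\pi_i\Big(\log\frac\eta{k\pi_i}\Big)_+.$$
Since $\sum_{k\ge1}(\log(x/k))_+\le x$, we get $\sum_k\ell_k\le\eta j$. This implies (21), because $c_j\ge\frac18$.

By (21) and Fact 3, the scales $k>j$ contribute at most $16\eta\le\frac18$ to $\phi$. ∎

**Lemma 4.** Every query satisfies (10).

*Proof.* One answer changes each log-odds $\log\frac{\pi_i}{1-\pi_i}$ by at most $\lambda$. Hence a bin with $\pi_i\le1-q_0$ contributes $0$ to $Z$ both before and after the query. If $r\ge q_0$, then $\zeta=0$, and Lemma 3 gives (10).

Suppose $r<q_0$. Let $i$ be the most likely bin, $N=[M]\setminus\{i\}$, $j=|S|$ and $q=\pi_S$. Then $\min\{q,1-q\}\le r$, so the query is unbalanced. Put
$$\Delta=\big|\mathbf 1(i\in S)-\pi_{S\cap N}/r\big|\le1.$$

Let $x$ be the argument of $z$ for bin $i$. Its increment is $\log(P_i(Y)/P_N(Y))$. Under $P_i$, this increment has mean $D(P_i\|P_N)$, and $e^{-x'}$ has mean $e^{-x}$. Moreover, $z(x)-x$ is a concave function of $y=e^{-x}$: it equals $y-1$ for $y\le1$ and $\log y$ for $y\ge1$. Jensen's inequality and convexity of divergence give
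$$\zeta\le\frac{D(P_i\|P_N)}{D_1}\le\frac{\Delta\,C_1(p_j)}{D_1}\le\Delta.$$

If $\Delta\le\frac12$, then $2\phi+\zeta\le1$ by Lemma 3(c). If $\Delta>\frac12$, Fact 2 gives
$$\sigma\ge\tfrac12\sqrt r\,\big(\beta_j(1-r)\Delta\big)^2\ge\sqrt r\,\beta_j^2/32.$$
By Lemma 3(a) and Fact 1, $\phi\le16W\sqrt r\,\beta_j^2\le512\,W\sigma$. Since $\zeta\le1$, (10) follows. ∎

**Lemma 5.** Every stopping time $\nu\le\tau$ satisfies (11).

*Proof.* A balanced query of size $j$ has $|P_i(1)-P(1)|\ge q_0\beta_j$ for every $i$. By Facts 1 and 2,
$$\mathbb E\sqrt{\pi_i'}\le e^{-q_0^2c_j/2}\sqrt{\pi_i}.$$
For any other query, $\mathbb E\sqrt{\pi_i'}\le\sqrt{\pi_i}$. Hence
$$X_t=e^{q_0^2\Gamma_t/2}\sum_i\sqrt{\pi_i(t)/M}$$
is a nonnegative supermartingale with $X_0=1$.

Evaluate all quantities at time $\nu$, and put $d_i=\log(M\pi_i)$. By (7),
$$\Phi\le\sum_i\pi_i\,(T_0-G(d_i)).$$
Because $G$ is $W$-Lipschitz, the most likely bin contributes at most $W\pi_i\log(1/\pi_i)\le W$. For every other bin, the Lipschitz bound, the concavity of $G$ and the inequality $y_+\le e^{y/2}$ give
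$$G(d_i)\ge G(q_0^2\Gamma_\nu)-W(q_0^2\Gamma_\nu-d_i)_+\ge q_0^2G(\Gamma_\nu)-We^{(q_0^2\Gamma_\nu-d_i)/2}.$$
Therefore
$$\Phi\le r_\nu\big(T_0-q_0^2G(\Gamma_\nu)\big)+W+WX_\nu.$$
Taking expectations and using $\mathbb EX_\nu\le1$ proves (11). ∎
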